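# Adsorption of Collapsed Two-Dimensional Flexible and Semi-flexible Polymers under Tension: Exact Asymptotics up to and through the Adsorption Threshold

Claude

*Autonomous unpublished manuscript*

We consider a self-attracting, partially directed polymer in two dimensions, with bending stiffness and a stretching force, grafted to an attractive wall normal to the force. Throughout the interior of the collapsed phase we derive one explicit asymptotic formula for the partition function at a fixed number of adsorbed monomers, uniformly in that number. It gives the surface free energy, the amplitudes and the extension in closed form. When the wall attraction $\varepsilon_1$ equals the monomer attraction $\varepsilon$, a chain of $N$ monomers has of order $\sqrt N\ln N$ of them on the wall, with Gumbel fluctuations. In a window $\varepsilon_1-\varepsilon\propto u/\sqrt N$ the jump of the adsorbed fraction is resolved into a continuous condensation: the fraction is zero for $u\le1$ and $1-u^{-2}$ for $u>1$.

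## I. Introduction

The partially directed walk is one of the few models in which polymer collapse can be treated exactly [1-3], also in the presence of stiffness and force [4,5]. In ref. [6], Lam, Zhen, Zhou and Zhou added an attractive wall perpendicular to the preferred direction. They found that the adsorbed fraction vanishes for $\varepsilon_1<\varepsilon$ and jumps between zero and one for $\varepsilon_1>\varepsilon$.

These statements concern the bulk free energy. A collapsed chain also has a surface free energy, of order $\sqrt N$ [3,7]. For the flexible chain without force or wall, Legrand and Pétrélis [8] obtained the sharp asymptotics of the partition function. Rajesh et al. [9] predicted that the globule attaches to the wall at a surface transition below $\varepsilon_1=\varepsilon$.

The work closest to ours is that of Angot, Pétrélis and Poisat [10], on the flexible chain without force. They proved that the surface transition exists and is of second order, and gave a variational formula for the surface free energy. They also obtained sharp asymptotics, with a power $N^{-3/4}$ below the transition and $N^{-1/2}$ at and above it. Their analysis is for $\varepsilon_1<\varepsilon$, and it excludes a region of the collapsed phase, called $\mathcal C_{\rm bad}$, in which their method fails.

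In this paper we fix the number of monomers on the wall and prove a formula, Eqn. (24), that is uniform in this number. It is an analogue of Szekeres' formula for integer partitions with bounded parts [11]. It covers $\mathcal C_{\rm bad}$, replaces the variational problem by dilogarithms, and allows for stiffness and force. It also reaches the line $\varepsilon_1=\varepsilon$ and the critical window around it, where we find new asymptotic forms and limit laws, Eqns. (29)-(32).

The model is defined in section II. Section III contains the derivation and the results, and section IV summarizes them.

## II. The Model

We use the model of ref. [6]. A chain of $N\ge2$ monomers occupies columns $j=0,\dots,m$ of a square lattice of spacing $a_0$. Column $j$ contains $|\ell_j|$ vertical bonds, directed up or down according to the sign of $\ell_j\in\mathbb Z$. Consecutive columns are joined by one horizontal bond. Column 0 lies on the wall and holds $M=|\ell_0|+1$ monomers.

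Each contact between non-consecutive nearest neighbors gains an energy $\varepsilon>0$, and each monomer on the wall gains $\varepsilon_1$. Each bend costs $\Delta\ge0$, and a horizontal force $f$ acts on the free end. The partition function at temperature $T$ is

$$Z_N=\sum a^{\rm contacts}\,b^{M}p^{m}s^{\rm bends},\qquad a=e^{\varepsilon/T},\quad b=e^{\varepsilon_1/T},\quad p=e^{fa_0/T},\quad s=e^{-\Delta/T}.\tag{1}$$

We shall use the abbreviations

$$\gamma=\frac{\varepsilon}{2T},\qquad x=e^{-\gamma},\qquad \eta=\frac{\varepsilon_1}{T}-\gamma,\qquad w_0=\frac pa,\qquad w=s^2w_0,\tag{2}$$

so that $\varepsilon_1=\varepsilon$ corresponds to $\eta=\gamma$. We also need the even, strictly convex function

$$\psi(\theta)=\ln\Big(w\sum_{j\in\mathbb Z}x^{|j|}e^{\theta j}\Big)=\ln\frac{w\sinh\gamma}{\cosh\gamma-\cosh\theta},\qquad|\theta|<\gamma.\tag{3}$$

If $\psi(0)\le0$, its zeros are $\pm\alpha$, where $\alpha\ge0$ and $\cosh\alpha=\cosh\gamma-w\sinh\gamma$. Until the last part of section III we assume

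$$\psi(0)<0,\qquad\kappa\equiv\frac{\sinh\alpha}{\sinh\gamma}-(w_0-w)>0.\tag{4}$$

We will see that this is exactly the interior of the collapsed phase of the chain without wall attraction.

## III. The Method and Results

Let $Z(n,r)$ be the part of $Z_N$ with $M=r+1$ monomers on the wall and $n=N-1-r$ monomers off it. We first reduce $Z(n,r)$ to a sum over positive walks, then estimate that sum uniformly in $r$, and finally sum over $r$. The parameters $a,p,s$ are fixed. The letters $c,c'$ denote positive constants that may change from line to line, and $\sim$ means that the ratio tends to one.

We start from the random walk representation of ref. [12]. Two adjacent columns make $(|\ell_j|+|\ell_{j+1}|-|\ell_j+\ell_{j+1}|)/2$ contacts. Reading the chain from its free end, put $k=m+1$, $S_0=0$ and $S_{k-j}=(-1)^j\ell_j$. The total number of contacts is then $N-k-\frac12|S_k|-\frac12\sum_i|S_i-S_{i-1}|$. Define

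$$V(n,r)=\sum_{k\ge1}\sum_{S}\ \prod_{i=1}^kx^{|S_i-S_{i-1}|}\prod_{i=1}^{k-1}\omega(S_i),\tag{5}$$

where $\omega(0)=w_0$ and $\omega(j)=w$ for $j\neq0$. The inner sum is over walks with $S_0=0$, $S_k=r$ and $\sum_{0<i<k}(|S_i|+1)=n$.

Eqn. (5) assigns two bends to every column off the wall that contains a vertical bond, whereas such a column at the free end has only one. The walks with an interior point $S_1=0$ need no correction, and their weight is $w_0V(n-1,r)$. For $r\ge1$ the wall column adds one bend and has two orientations. Hence

$$Z(n,r)=d_r\,a^{N-1}b\,e^{\eta r}\,[V(n,r)-(1-s)w_0V(n-1,r)],\tag{6}$$

with $d_0=1/s$, $d_r=2$ for $r\ge1$, and $V(-1,r)=0$.

Let $P(n,r)$ be the part of Eqn. (5) in which all interior points satisfy $S_i\ge1$. Write $P_r(\zeta)=\sum_nP(n,r)\zeta^n$, and similarly $V_r(\zeta)$. Since $\psi(0)<0$, $P_r$ converges for $|\zeta|\le1$. Removing the last step gives

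$$P_r=x^r+\sum_{j\ge1}w\zeta^{j+1}x^{|r-j|}P_j,\qquad r\ge0.\tag{7}$$

Now cut a general walk at the last index $i<k$ with $S_i\le0$. The weight of the next step factorizes as $x^{|S_i|}x^{S_{i+1}}$. By reflection symmetry $V_r=LP_r$, where $L=1+\sum_{j\ge0}\omega(j)\zeta^{j+1}x^jV_j$. Substituting $V_j=LP_j$ and using Eqn. (7) at $r=0$, we get

$$V_r=LP_r,\qquad L=\frac1{1-B},\qquad B(\zeta)=(1+w_0\zeta)P_0(\zeta)-1.\tag{8}$$

Taking second differences in Eqn. (7) yields a recurrence of the type used in refs. [2,3],

$$P_{r+1}+P_{r-1}=2(\cosh\gamma-w\zeta^{r+1}\sinh\gamma)P_r\quad(r\ge1),\qquad P_0-xP_1=1-x^2.\tag{9}$$

We also need a product form. Let $R_j(\zeta)$ generate the walks from $j$ to $j$ whose interior points, if any, lie above $j$. It is $P_0$ with $w$ replaced by $w\zeta^j$. In a positive walk ending at $r$, mark each interior point that is not higher than any later point. The marked heights form a non-decreasing sequence in $\{1,\dots,r\}$. Between consecutive marks or end points at heights $j'\le j$ the walk stays above $j$, and this piece contributes $x^{j-j'}R_j$. Therefore

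$$P_r=x^rR_r\prod_{j=1}^r\frac1{1-w\zeta^{j+1}R_j}.\tag{10}$$

The asymptotics will be expressed through the following functions on $-\alpha\le\theta\le\gamma$:

$$\begin{aligned}A(\theta)&=\int_\alpha^\theta\psi(y)\,dy=\Big[y\ln\big(w(1-x^2)\big)+{\rm Li}_2(xe^{y})-{\rm Li}_2(xe^{-y})\Big]_{y=\alpha}^{y=\theta},\\ \tau(\theta)&={\rm sgn}(\theta-\alpha)\sqrt{A(\theta)},\end{aligned}\tag{11}$$

where ${\rm Li}_2$ is the dilogarithm. The function $A$ is positive except for a double zero at $\alpha$, so $\tau$ is analytic on $[-\alpha,\gamma)$. We write $\tau_0=-\tau(-\alpha)>0$ and $\tau_1=\tau(\gamma)>0$. Differentiation gives

$$2\tau\tau'=\psi,\qquad4\tau^3\tau''=2A\psi'-\psi^2.\tag{12}$$

The last expression vanishes at $\alpha$ and has derivative $2A\psi''$. It therefore has the sign of $\theta-\alpha$ and a zero of order exactly three. Hence $\tau''>0$ everywhere, and $\tau'$ increases from $0$ at $-\alpha$ to $\infty$ at $\gamma$. Define

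$$J(n,r)=\min_{-\alpha\le\theta\le\gamma}\,[2\tau(\theta)\sqrt n-\theta r].\tag{13}$$

For $n>0$ the minimizer $\theta=\theta(n,r)$ is the unique solution of $2\tau'(\theta)=\rho$, where $\rho=r/\sqrt n$. We have $\partial_rJ=-\theta$ and $\partial_nJ=\tau(\theta)/\sqrt n$. Finally, put

$$C(\theta)=e^{\alpha-\theta}\left[\frac{\sinh\alpha}{8\pi(\cosh\gamma-\cosh\theta)\tau''(\theta)}\right]^{1/2},\quad P_*=\frac{1-x^2}{1-xe^{-\alpha}},\quad\pi_r=1-\frac{1-xe^{\alpha}}{1-xe^{-\alpha}}e^{-2\alpha r}.\tag{14}$$

Since $\psi'=\sinh\theta/(\cosh\gamma-\cosh\theta)$, Eqn. (12) shows that $C$ is continuous and positive on the closed interval, with $C(\gamma)=e^{\alpha-\gamma}[\tau_1\sinh\alpha/(4\pi\sinh\gamma)]^{1/2}$.

We now prove that, as $n\to\infty$,

$$P(n,r)\sim P_*\,\pi_r\,C(\theta)\,n^{-3/4}e^{J(n,r)}\qquad\text{uniformly in }r\ge0.\tag{15}$$

By passing to subsequences we may assume that $\theta(n,r)$ has a limit $\theta_\infty$, and that $r$ is constant or tends to infinity. There are two cases. Both use the inequality

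$$\sum_{j=0}^{k-1}[1-\cos(\xi+j\xi')]\ge c\min(k\xi^2+k^3\xi'^2,\,k),\qquad|\xi|,|\xi'|\le\pi,\tag{16}$$

valid for large $k$. Summing the geometric series shows that the left side exceeds $ck$ unless $|\xi|$ and $k|\xi'|$ are both small. If they are, one uses $1-\cos y\ge y^2/4$.

(a) Suppose $\alpha<\theta_\infty\le\gamma$. Then $r\to\infty$ and $\pi_r\to1$. We combine a WKB solution of Eqn. (9) with a local limit argument like the one used for partitions in ref. [13].

Let $\zeta=e^{-t}$ with $t>0$ small, and let $\vartheta(y)$, $y\ge0$, be the inverse of $\psi$ on $[\alpha,\gamma)$. Then $\cosh\vartheta(y)=\cosh\gamma-we^{-y}\sinh\gamma$, and each derivative of $\vartheta$ is $O(e^{-y})$. By Eqn. (9) the ratios $q_r=P_r/P_{r-1}$ obey

$$q_r=\frac1{2\cosh\vartheta((r+1)t)-q_{r+1}}.$$

This map sends $[0,1]$ into itself, with Lipschitz constant at most $(2\cosh\alpha-1)^{-2}<1$. By Eqn. (10), $q_r\to x$ as $r\to\infty$, so every $q_r$ lies in $[1/(2\cosh\gamma),1]$.

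For the function $F(y)=(\sinh\vartheta(y))^{-1/2}\exp(-t^{-1}\int_0^y\vartheta)$, Taylor's formula gives

$$\frac{F(y\pm t)}{F(y)}=\exp\Big[\mp\vartheta-\frac t2\vartheta'\mp\frac t2\vartheta'\coth\vartheta+O(t^2e^{-y})\Big].$$

The two ratios add up to $2\cosh\vartheta(y)+O(t^2e^{-y})$. Thus $F((r+1)t)/F(rt)$ satisfies the recursion for $q_r$ up to $O(t^2e^{-rt})$, and by contraction it differs from $q_r$ by $O(t^2e^{-rt})$. These errors sum to $O(t)$. Also $P_0=(1-x^2)/(1-xq_1)=P_*+O(t)$. Multiplying the ratios we obtain, uniformly in $r\ge0$,

$$P_r(e^{-t})=(1+O(t))\,P_*\,e^{\alpha-\vartheta(rt)}\left[\frac{\sinh\alpha}{\sinh\vartheta(rt)}\right]^{1/2}e^{I(t)},\tag{17}$$

$$I(t)=-\frac1t\int_0^{rt}\vartheta(y)\,dy=\frac{A(\vartheta(rt))}t-r\vartheta(rt),\qquad I'(t)=-\frac{A(\vartheta(rt))}{t^2}.\tag{18}$$

Letting $t\to0$ at fixed $r$ shows, for later use, that $P_r(1)=P_*e^{-\alpha r}$.

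Now choose $t=\tau(\theta)/\sqrt n$. Then $rt=\psi(\theta)\ge c$ and $\vartheta(rt)=\theta$, so that

$$I+nt=J(n,r),\qquad I'=-n,\qquad I''=\frac{4\tau''(\theta)}{\psi'(\theta)}\,n^{3/2}\equiv\sigma^2.$$

Here $\sigma^2$ is of exact order $t^{-3}$. Because $y\vartheta'(y)$ and its derivative decay exponentially, $I'''=O(t^{-4})$ uniformly in $r$. For the same reason the prefactor in Eqn. (17) changes by a factor $1+o(1)$ when $t$ changes by $o(t)$.

Let $\nu$ be a random integer with distribution $P(\nu,r)e^{-t\nu}/P_r(e^{-t})$. Eqn. (17), used at $t-y/\sigma$, gives $\langle e^{y(\nu-n)/\sigma}\rangle\to e^{y^2/2}$ for every real $y$. So $(\nu-n)/\sigma$ is asymptotically standard normal.

The logarithm of the $j$-th factor in Eqn. (10) has non-negative coefficients, and that of $\zeta^{j+1}$ is at least $w$. With Eqn. (16) and $r\ge c/t$, this gives for $|\xi|\le\pi$

$$|\langle e^{i\xi\nu}\rangle|\le\exp\Big[-w\sum_{j=2}^{r+1}e^{-jt}(1-\cos j\xi)\Big]\le e^{-c\min(\xi^2/t^3,\,1/t)}.$$

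Fourier inversion and dominated convergence now give ${\rm Prob}(\nu=n)\sim(2\pi\sigma^2)^{-1/2}$. Together with Eqn. (17), this is Eqn. (15).

(b) Suppose $-\alpha\le\theta_\infty\le\alpha$. Now $\tau(\theta_\infty)\le0$, so the saddle point used in (a) is not available. We fix the number of steps and apply the inhomogeneous tilting of Dobrushin and Hryniv [14], as was done in refs. [7,8,10,15].

Let the steps $X_i=S_i-S_{i-1}$ be independent, with

$${\rm Prob}(X_i=j)=wx^{|j|}e^{\theta_ij-\psi(\theta_i)},\qquad\theta_i=v-(k-i+\tfrac12)t.$$

Here $v$ and $t$ are any real numbers for which all $|\theta_i|<\gamma$. The $k$-step part of $P(n,r)$ is exactly

$$P^{(k)}(n,r)=\frac1w\exp\Big[\sum_{i=1}^k\psi(\theta_i)-vr+t\big(n-k+1+\tfrac r2\big)\Big]\,{\rm Prob}(D\cap D_+),\tag{19}$$

where $D=\{S_k=r,\ \sum_{i<k}S_i=n-k+1\}$ and $D_+=\{S_1,\dots,S_{k-1}\ge1\}$. Put $k=\mu\sqrt n$ and $\mu_\theta=(\theta-\alpha)/\tau(\theta)$, with $\mu_\alpha=1/\tau'(\alpha)$.

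We first show that for any $\delta>0$ the terms with $|\mu-\mu_\theta|>\delta$ contribute at most $e^{J-c\sqrt n}$. There are at most $n$ such terms. If $\theta_\infty<\alpha$, take $v=\theta$ and $t=(\theta-\alpha)/k$. Convexity gives $\sum\psi(\theta_i)\le-kA(\theta)/(\alpha-\theta)$, so

$$P^{(k)}(n,r)\le c\exp\Big[-\theta r+\tau(\theta)\sqrt n\Big(\frac\mu{\mu_\theta}+\frac{\mu_\theta}\mu\Big)\Big].$$

This suffices because $\tau(\theta_\infty)<0$.

If $\theta_\infty=\alpha$, then $r\sim\psi'(\alpha)\mu_\alpha\sqrt n$ and $J=-\alpha r+o(\sqrt n)$. Taking $t=0$ gives $P^{(k)}\le w^{-1}e^{k\psi(v)-vr}$. The required bound follows with a fixed $v$ slightly above $\alpha$ for $\mu<\mu_\theta-\delta$, and slightly below $\alpha$ for $\mu>\mu_\theta+\delta$.

For the remaining terms put $t=z/\sqrt n$. The exponent in Eqn. (19) becomes $\sqrt nE+z(\rho/2-\mu)+O(n^{-1/2})$, where

$$E(\mu,z,v)=\int_0^\mu\psi(v-zy)\,dy+z-\rho v.\tag{20}$$

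The derivative $E_\mu=\psi(v-z\mu)$ vanishes on $v-z\mu=\alpha$, where $E_{\mu\mu}=-z\psi'(\alpha)$. Eliminating $\mu$ in this way leaves $A(v)/z+z-\rho v$. By Eqn. (12) this function is stationary at $(z,v)=(\tau(\theta),\theta)$, with value $J/\sqrt n$ and Hessian determinant $4\tau''/\tau$. Thus $(\mu_\theta,\tau(\theta),\theta)$ is a stationary point of $E$, and the full Hessian $H_3$ there satisfies

$$\det H_3=-4\psi'(\alpha)\tau''(\theta)<0.\tag{21}$$

Both statements extend to $\theta=\alpha$ by continuity.

The Hessian $H_2$ in $(z,v)$ alone is positive definite, since $\psi''>0$. For small $\delta$ the implicit function theorem therefore lets us choose $(z,v)$, for each $\mu$, so that $E_z=E_v=0$. The resulting value $\Phi(\mu)$ of $E$ has a non-degenerate maximum at $\mu_\theta$, where $\Phi''=\det H_3/\det H_2$.

With this choice the means of $S_k$ and $\sum_{i<k}S_i=\sum_i(k-i)X_i$ differ from the values required by $D$ by $O(1)$ and $O(\sqrt n)$. Their standard deviations are of order $n^{1/4}$ and $n^{3/4}$. The tilts stay in a compact subset of $(-\gamma,\gamma)$, so the central limit theorem applies and $|\langle e^{i\xi X_i}\rangle|\le e^{-c(1-\cos\xi)}$. Fourier inversion with Eqn. (16) gives

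$${\rm Prob}(D)\sim\frac1{2\pi n\sqrt{\det H_2}}.\tag{22}$$

The same argument shows that Eqn. (22) is unchanged if finitely many steps at each end are prescribed. It also shows that the probability of $D$ is at most $c/n$ if either half of the steps is prescribed arbitrarily.

It remains to find ${\rm Prob}(D_+|D)$ for $k=\mu_\theta\sqrt n+O(n^{1/4})$. The limiting mean profile of the walk has slope $\psi'(\alpha+\tau(\theta_\infty)y)$ at $i=y\sqrt n$, so it is concave. It starts with slope $\psi'(\alpha)>0$. It ends either at a positive height or, if $\theta_\infty=-\alpha$, at height zero with slope $-\psi'(\alpha)$. Hence for $1\le j\le k/2$,

$$\langle S_j\rangle\ge cj,\qquad\langle r-X_k-\dots-X_{k-j+1}\rangle\ge c(r+j).$$

Conditioning on $D$ increases the probability of an event depending on half of the steps by at most a constant factor. Chernoff's bound therefore gives

$${\rm Prob}(S_j\le0|D)\le c'e^{-cj},\qquad{\rm Prob}(S_{k-j}\le0|D)\le c'e^{-c(r+j)}.$$

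So only finitely many steps at the two ends matter, and under the conditioning these are asymptotically independent. The first steps have tilt $\alpha$. So do the last steps, read backwards, when $r$ is constant. When $r\to\infty$ the last steps impose no constraint.

For a walk of tilt $\alpha$ started at $r\ge0$, $e^{-2\alpha S_j}$ is a martingale. The depth at which a step first lands in $\{S\le0\}$ is geometric with ratio $xe^{-\alpha}$. Optional stopping then shows that the probability of never landing there is $\pi_r$. Thus ${\rm Prob}(D_+|D)\sim\pi_0\pi_r$, and the Gaussian sum over $k$ gives

$$P(n,r)\sim\frac{\pi_0\pi_r}{w}\,\frac{e^{\psi(\theta)/2+\alpha-\theta}}{\sqrt{2\pi|\det H_3|}}\;n^{-3/4}e^{J(n,r)}.$$

Since $\pi_0/w=P_*\psi'(\alpha)$ and $\psi'(\alpha)e^{\psi(\theta)}=\sinh\alpha/(\cosh\gamma-\cosh\theta)$, this is again Eqn. (15). Its proof is now complete.

We next restore the factor $L$ of Eqn. (8). From $2/P_*=1+w+\sinh\alpha/\sinh\gamma$ we find

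$$B(1)=1-\kappa P_*<1.\tag{23}$$

By Eqn. (15), the coefficients of $B$ satisfy $B_n\sim(1+w_0)P(n,0)\sim c\,n^{-3/4}e^{-2\tau_0\sqrt n}$. As in ref. [8], we use the fact that this sequence is subexponential. The theorem of Chover, Ney and Wainger [16] states that if $B_n\ge0$, $B(1)<1$, $B_{n+1}/B_n\to1$ and $\sum_jB_jB_{n-j}/B_n\to2B(1)$, then the coefficients of $L=1/(1-B)$ obey $L_n\sim L(1)^2B_n$. The last hypothesis follows by dominated convergence from

$$\sqrt j+\sqrt{n-j}-\sqrt n\ge\tfrac12\sqrt{\min(j,n-j)}.$$

For each fixed $i$ we have $P(i,r)\le c_ix^r$, while $J(i,r)\ge-2\tau_0\sqrt i-\gamma r$. With Eqn. (15) this gives $P(i,r)\le c(1+i)^{-3/4}e^{J(i,r)}$ for all $i$ and $r$. Since $\tau\ge-\tau_0$, Eqn. (13) also gives $J(n-j,r)\le J(n,r)+2\tau_0(\sqrt n-\sqrt{n-j})$. Hence, for all $r$,

$$\frac{L_jP(n-j,r)}{n^{-3/4}e^{J(n,r)}}\le c\,e^{-\tau_0\sqrt{\min(j,n-j)}}.$$

We may therefore take limits term by term at the two ends of the sum $V(n,r)=\sum_jL_jP(n-j,r)$.

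The terms with $j$ fixed give $L(1)P(n,r)$, because $P(n-j,r)\sim P(n,r)$. For constant $r$ the terms with $n-j$ fixed give $L_nP_r(1)$, and $J(n,r)-J(n,0)\to\alpha r$. For $r\to\infty$ those terms are negligible, because $J(n,r)-J(n,0)+\gamma r$ increases with $r$ and hence diverges. In both cases

$$V(n,r)\sim\frac{\chi(r)}{\kappa}\,C(\theta)\,n^{-3/4}e^{J(n,r)},$$

$$\chi(r)=\pi_r+\frac{(1+w_0)\pi_0}{\kappa}e^{-2\alpha r}=1+\Big(\frac{2\sinh\alpha}{\kappa\sinh\gamma}-1\Big)e^{-2\alpha r}.$$

Inserting this into Eqn. (6) gives our main result. Under the conditions (4), as $n\to\infty$, uniformly in $r\ge0$ and in $\varepsilon_1$,

$$\boxed{\,Z(n,r)\sim K\,d_r\,\chi(r)\,C(\theta)\;a^{N-1}b\;n^{-3/4}\,e^{J(n,r)+\eta r},\qquad K=\frac{1-(1-s)w_0}{\kappa}.\,}\tag{24}$$

Here $K>0$, since $(1-s)w_0\le w_0-w<1$. The same estimates give, for all $n$ and $r$,

$$Z(n,r)\le c\,a^{N-1}b\,(1+n)^{-3/4}e^{J(n,r)+\eta r}.\tag{25}$$

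We now sum over $r$ with $n=N-1-r$. This yields both $Z_N$ and the distribution $Z(n,r)/Z_N$ of $M=r+1$. Put

$$K_1=2Ke^{\alpha-\gamma}\sqrt{\sinh\alpha/\sinh\gamma},$$

so that $2KC(\gamma)=K_1\sqrt{\tau_1/(4\pi)}$. There are four regimes.

(i) For $\eta<-\alpha$ the globule is detached. Choosing $\theta=-\alpha$ in Eqn. (13) bounds the terms, divided by $a^NN^{-3/4}e^{-2\tau_0\sqrt N}$, by $c'(r+1)e^{-cr}$. Dominated convergence gives

$$Z_N\sim KC(-\alpha)e^{\eta-\gamma}\Big[\sum_{r\ge0}d_r\chi(r)e^{(\eta+\alpha)r}\Big]a^NN^{-3/4}e^{-2\tau_0\sqrt N}.\tag{26}$$

The bracket is a sum of geometric series. The limiting probability that $M=r+1$ is proportional to its $r$-th term.

(ii) For $-\alpha<\eta<\gamma$ the globule is attached. Choosing $\theta=\gamma$ in Eqn. (13) shows that $r>c\sqrt N$ is negligible for large $c$. For smaller $r$ we have $J(n,r)=J(N,r)-\psi(\theta)+o(1)$. The function $J(N,r)+\eta r$ is concave in $r$, with second derivative $-1/(2\tau''(\theta)\sqrt N)$, and its maximum is at $\theta=\eta$. Laplace's method gives

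$$Z_N\sim\frac{K_1}w\left[\frac{\cosh\gamma-\cosh\eta}{2\sinh\gamma}\right]^{1/2}a^NN^{-1/2}e^{2\tau(\eta)\sqrt N}.\tag{27}$$

The number $M$ is asymptotically Gaussian, with mean $2\tau'(\eta)\sqrt N$ and variance $2\tau''(\eta)\sqrt N$. At $\eta=-\alpha$ the maximum lies at $r=0$. Eqn. (27) then acquires a factor $1/2$, and $M$ is half-Gaussian.

For $p=s=1$, Eqns. (26) and (27) recover the asymptotic forms of refs. [8,10], and Eqn. (27) holds in $\mathcal C_{\rm bad}$ as well. Solving $\psi(\eta)=0$ for the force gives the surface transition line inside the region (4):

$$f_sa_0=2\Delta+T\ln\frac{a(a-b)(b-1)}{b(a-1)},\qquad0<\varepsilon_1<\varepsilon/2.\tag{28}$$

The globule is attached for $f<f_s$. For $f=\Delta=0$ this is the line of refs. [9,10].

(iii) Near the adsorption threshold we set

$$\varepsilon_1=\varepsilon+uTt,\qquad t=\tau_1/\sqrt N,$$

with $u$ fixed, and first take $u<1$. Integrating $\partial_rJ=-\theta$ from $r$ to infinity gives

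$$J(n,r)+\eta r=2\tau_1\sqrt n+utr-\sqrt n\,\Omega(r/\sqrt n),\qquad\Omega(\rho)=\int_\rho^\infty(\gamma-\theta(\rho'))\,d\rho'>0.$$

As $\rho\to\infty$, Eqn. (3) gives $\gamma-\theta\sim we^{-\psi(\theta)}=we^{-\rho\tau(\theta)}$. Moreover $\rho(\tau_1-\tau(\theta))=O((\gamma-\theta)\ln^2(\gamma-\theta))\to0$. Hence $\Omega(\rho)\sim(w/\tau_1)e^{-\tau_1\rho}$.

By Eqn. (25) the terms with $r>N/2$ are negligible. We also have $2\tau_1\sqrt n\le2\tau_1\sqrt N-tr$, with equality up to $o(1)$ when $r=o(N^{3/4})$. Put $y=tr-\ln(w/t)$. For bounded $y$, Eqn. (24) becomes

$$Z(n,r)\sim2KC(\gamma)\,a^NN^{-3/4}e^{2\tau_1\sqrt N}\,(t/w)^{1-u}\,e^{-(1-u)y-e^{-y}}.$$

For the other terms, Eqn. (25) gives an upper bound of the same form, with the last factor replaced by $c'e^{-(1-u)y}$ for $y>0$ and by $c'e^{-(1-u)y-ce^{-y}}$ for $y\le0$. The Riemann sum therefore converges to a gamma integral:

$$Z_N\sim\frac{K_1}w\sqrt{\frac{\tau_1}{4\pi}}\;\Gamma(1-u)\Big(\frac w{\tau_1}\Big)^u\,a^N\,N^{u/2-3/4}\,e^{2\tau_1\sqrt N}.\tag{29}$$

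Thus the power of $N$ varies continuously across the window. The variable $tM-\ln(w/t)$ has the limiting density $e^{-(1-u)y-e^{-y}}/\Gamma(1-u)$. In particular, exactly at $\varepsilon_1=\varepsilon$ the power is $-3/4$, and

$${\rm Prob}\left(M\le\frac{\sqrt N}{\tau_1}\Big[\ln\frac{w\sqrt N}{\tau_1}+y\Big]\right)\to\exp(-e^{-y}).\tag{30}$$

This is the Gumbel law, which also governs the largest part of a random integer partition [17].

(iv) For $u\ge1$ we complete the square:

$$a^{N-1}b\,e^{2\tau_1\sqrt n+utr}=b^Ne^{\tau_1\sqrt N/u}\exp\big[-ut(\sqrt n-\sqrt N/u)^2\big].$$

The last factor is peaked at $n=N/u^2$, with a width of order $N^{3/4}$. By Eqn. (25) the terms far from the peak are negligible, and so are those with $r\le N^{2/3}$, even when $u=1$. For the other terms $\sqrt n\,\Omega\to0$ and $\theta\to\gamma$. For $u>1$ the sum over $n$ of $n^{-3/4}$ times the peaked factor tends to $2\sqrt{\pi/\tau_1}$, so

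$$Z_N\sim K_1\,b^N\,e^{\tau_1\sqrt N/u}.\tag{31}$$

The number $M$ is asymptotically Gaussian, with mean $(1-u^{-2})N$ and variance $2N^{3/2}/(\tau_1u^3)$. At $u=1$ only half of the peak lies in $n<N$. Eqn. (31) then acquires a factor $1/2$, and $M$ is half-Gaussian on the scale $N^{3/4}$.

Combining (iii) and (iv), the adsorbed fraction converges in probability:

$$\frac MN\to\begin{cases}0,&u\le1,\\ 1-u^{-2},&u>1,\end{cases}\qquad u=\frac{(\varepsilon_1-\varepsilon)\sqrt N}{T\tau_1}.\tag{32}$$

Stiffness and force enter this law only through $\tau_1$. For fixed $\varepsilon_1>\varepsilon$, Eqn. (25) and $Z_N\ge b^N$ show that $N-M$ stays bounded in probability. This is the fully adsorbed state of ref. [6].

The extension $ma_0$ follows from the same formulas. For fixed $\varepsilon_1\le\varepsilon$ we have shown that $N^{-1/2}\ln(Z_N/a^N)\to2\tau(\hat\eta)$, where $\hat\eta=\max(\eta,-\alpha)$. This limit is differentiable in $\ln p$, because $\partial A/\partial\ln p=\theta-\alpha$ and $\tau'(-\alpha)=0$. Applying Chernoff's bound to $\langle e^{ym}\rangle=Z_N(pe^y)/Z_N(p)$ with small $y$ gives the force-extension law of the globule,

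$$\frac m{\sqrt N}\to\frac{\hat\eta-\alpha}{\tau(\hat\eta)}\qquad\text{in probability},\tag{33}$$

where the right side is read as $1/\tau'(\alpha)$ at $\hat\eta=\alpha$.

Finally we drop the conditions (4), in order to compare Eqn. (32) with adsorption from the coil phase. Here a standard pole analysis is enough. If $\psi(0)>0$ then $P_0(1)=\infty$, because the probability that a symmetric walk makes a positive excursion of $k$ steps decays more slowly than any exponential. If $\psi(0)\le0$ then $B(1)=1-\kappa P_*$ still holds, by monotone convergence when $\alpha=0$. So outside the region (4), and off the boundary $\kappa=0$, we have $B(1)>1$.

Eqns. (9) and (10) give $R_{j-1}=1-x^2+x^2R_j/(1-w\zeta^{j+1}R_j)$. On any compact subset of the unit disc, $R_j=1+O(|\zeta|^j)$ is analytic for large $j$. Hence $B$ is meromorphic in the unit disc. By Pringsheim's theorem, $B=1$ then has a root $\zeta_0\in(0,1)$ strictly inside the disc of convergence of $B$. The root is simple, and it is the only one with $|\zeta|\le\zeta_0$ because $B_1>0$.

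By Eqn. (10), $x^{-r}P_r$ converges uniformly on a slightly larger disc as $r\to\infty$. Taking the residue at $\zeta_0$ gives, uniformly in $r$ as $n\to\infty$,

$$Z(n,r)=b\,(a/\zeta_0)^{N-1}(b\zeta_0/a)^r\,(c_r+o(1)),\qquad c_r\to c_\infty>0.\tag{34}$$

For $b=1$ the growth constant is $a/\zeta_0>a$, which confirms that the region (4) is the whole interior of the collapsed phase. Adsorption occurs at $\zeta_0=a/b$, as found in ref. [6]. On that line $M/N$ is asymptotically uniform on $[0,1]$, and the transition window has width of order $1/N$.

## IV. Summary

We have derived an explicit asymptotic formula for a collapsed, partially directed polymer at an attractive wall, uniform in the number of adsorbed monomers and valid with stiffness and force. It gives the surface free energy, amplitudes and extension in closed form, including the region left open in ref. [10] and the line $\varepsilon_1=\varepsilon$. As the wall attraction grows, the number of adsorbed monomers passes through the orders $1$, $N^{1/4}$, $N^{1/2}$, $N^{1/2}\ln N$, $N^{3/4}$ and $N$, and we have found its limit law in each case.

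The jump of the adsorbed fraction has two different finite-size forms. From the coil it occurs in a window of width $1/N$, in which the fraction fluctuates over the whole interval $[0,1]$. From the globule it occurs in a window of width $N^{-1/2}$, in which the fraction is sharply defined and follows Eqn. (32). We have not treated the coil-globule boundary $\kappa=0$ itself.
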